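\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hd}{\widehat{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup
}

\begin{document}

\title{A short proof of hyperfiniteness for boundary actions of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Oyakawa's theorem that every countable acylindrically hyperbolic group acts acylindrically and non-elementarily on a hyperbolic Cayley graph with hyperfinite boundary action. The proof uses neither geodesic rays nor finite index subequivalence relations. It shows more generally that every acylindrical action of a countable group on a countable quasi-tree is hyperfinite on the Gromov boundary.
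\end{abstract}

\section{Introduction}
\blfootnote{\textbf{MSC} Primary: 20F65. Secondary: 03E15, 37A20.}
\blfootnote{\textbf{Key words and phrases}: hyperfinite equivalence relations, acylindrical actions, quasi-trees.}

A Borel action of a countable group is hyperfinite when its orbit equivalence relation is an increasing union of finite Borel equivalence relations. For non-amenable groups, boundary actions are a major source of examples. The model case is that of a free group, which Dougherty, Jackson and Kechris settled in \cite{DJK94} by showing that tail equivalence of sequences is hyperfinite.

Huang, Sabok and Shinko \cite{HSS} extended this to cubulated hyperbolic groups, and Marquis and Sabok \cite{MS} to all hyperbolic groups. Naryshkin and Vaccaro \cite{NV} then found a short proof of the latter result. Mapping class groups were treated by Przytycki and Sabok \cite{PS}, and relatively hyperbolic groups by Karpinski \cite{Kar}. Our purpose is to give a simple proof of the following theorem of Oyakawa.

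\begin{thm}[{\cite[Theorem 1.1]{Oya24}}]\label{thm:main}
Every countable acylindrically hyperbolic group $G$ has a generating set $S$ with the following properties: the Cayley graph $\Gamma(G,S)$ is hyperbolic, $|\partial\Gamma(G,S)|>2$, the action of $G$ on $\Gamma(G,S)$ is acylindrical, and the action of $G$ on $\partial\Gamma(G,S)$ is hyperfinite.
\end{thm}

The only earlier proof that we know is the one in \cite{Oya24}. It takes $S$ and the first three properties from Osin \cite{Osin16}. The obstacle to the fourth is that $\Gamma(G,S)$ need not be locally finite. Oyakawa represents boundary points by geodesic rays in a second Cayley graph, extends the separating cosets of Hull and Osin \cite{HO13} to these rays, and shows that a lexicographically least ray exists and depends continuously on its endpoint. Following \cite{NV}, he obtains a hyperfinite subrelation of finite index and applies a theorem of Jackson, Kechris and Louveau \cite{JKL02}.

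None of these steps appears below. Balasubramanya \cite{Bal} showed that the first three properties can be realized by a Cayley graph that is a quasi-tree, and we prove directly that the fourth is then automatic.

\begin{thm}\label{thm:quasi-tree}
If a countable group $G$ acts acylindrically on a quasi-tree $\Gamma$ with countably many vertices, then the action of $G$ on $\partial\Gamma$ is hyperfinite.
\end{thm}

Here is the idea. A boundary point $\xi$ gives each vertex a label in $\NN$, which records the direction of $\xi$ as seen from that vertex. In every ball of a fixed radius that separates the base point from $\xi$, we mark the vertices of least label. By acylindricity, moving the base point changes only finitely many markers. A counting argument arranges the markers into a sequence of finite sets whose tail does not depend on the base point, and \cite{DJK94} applies.

The use of \cite{Bal} is only a convenience. In the appendix, we check in about a page that the same argument applies to Osin's generating set. This proves Theorem \ref{thm:main} for the very set $S$ used in \cite{Oya24}, from results of Osin that are also quoted there.

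For trees, Theorem \ref{thm:quasi-tree} is due to Kunnawalkam Elayavalli, Oyakawa, Shinko and Spaas \cite{KOSS}, and Lemma \ref{lem:tail} below is a version of their argument. What we add is the construction in Section \ref{sec:markers}, which replaces the unique geodesic rays of a tree. Making choices by least labels is familiar from \cite{DJK94,HSS,NV}, and the rule of keeping the least label in every window is borrowed from the winnowing algorithm for strings \cite{SWA}. Karpinski, Osajda and Oyakawa ask in \cite[Question 1]{KOO} whether the boundary action is hyperfinite for every hyperbolic Cayley graph of $G$ with acylindrical action. Theorem \ref{thm:quasi-tree} answers this for quasi-trees. We make no claim about the general case.

Section \ref{sec:prelim} collects definitions and the results that we quote. We construct the markers in Section \ref{sec:markers} and prove both theorems in Section \ref{sec:main}. Section \ref{sec:appendix} treats Osin's generating set and is not needed for either theorem.

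\section{Preliminary}\label{sec:prelim}

\subsection{Descriptive set theory}

We write $\NN=\{1,2,\cdots\}$.

\begin{defn}
An equivalence relation on a standard Borel space is \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. A Borel action of a countable group is \emph{hyperfinite} if its orbit equivalence relation is.
\end{defn}

\begin{defn}
Let $\Omega$ be a countable discrete set. We give $\Omega^\NN$ the product topology and denote the shift by $\sigma(s_1,s_2,\cdots)=(s_2,s_3,\cdots)$. Two sequences $s,t\in\Omega^\NN$ are \emph{tail equivalent} if $\sigma^ms=\sigma^nt$ for some $m,n\in\NN$.
\end{defn}

Proposition \ref{prop:DJK} is the only result on hyperfiniteness that we use.

\begin{prop}[{\cite[Corollary 8.2]{DJK94}}]\label{prop:DJK}
Let $Z$ be a standard Borel space and $T\colon Z\to Z$ a countable-to-one Borel map. Then the equivalence relation $\{(s,t)\in Z^2\mid \exists m,n\in\NN,\ T^ms=T^nt\}$ is hyperfinite.
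\end{prop}

\subsection{The Gromov boundary of a hyperbolic graph}

Let $\Gamma$ be a connected graph with countable vertex set $V$ and graph metric $d$. We regard a path as a sequence of vertices. An \emph{$r$-ball} is a set $B(z,r)=\{x\in V\mid d(x,z)\le r\}$ with $z\in V$. It may be infinite. The Gromov product is $(x,y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$.

\begin{defn}
The graph $\Gamma$ is \emph{hyperbolic} if there is $\delta\in\NN$ such that for all $o,x,y,z\in V$,
\begin{equation}\label{eq:hyp}
(x,z)_o\ge\min\{(x,y)_o,(y,z)_o\}-\delta.
\end{equation}
Its \emph{Gromov boundary} $\partial\Gamma$ consists of the sequences $(x_n)$ in $V$ with $\lim_{i,j\to\infty}(x_i,x_j)_o=\infty$, where $(x_n)$ and $(y_n)$ are identified if $\lim_{i,j\to\infty}(x_i,y_j)_o=\infty$.
\end{defn}

We use the usual topology on $V\cup\partial\Gamma$ (see \cite[Chapter III.H.3]{BH} and \cite[Chapter 3]{DSU}). It is Polish, automorphisms of $\Gamma$ act on it by homeomorphisms, and a sequence of vertices converges to $\xi\in\partial\Gamma$ exactly when it represents $\xi$. In particular, moving the terms of such a sequence by a bounded distance does not change its limit. We say that a statement holds \emph{for all $w$ near $\xi$} if it holds for all vertices $w$ in some neighborhood of $\xi$.

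The next two facts are standard.

\begin{lem}\label{lem:standard}
Suppose that $\Gamma$ is hyperbolic, and let $o\in V$, $\xi\in\partial\Gamma$ and $r\ge0$.
\begin{itemize}
\item[(a)] There is a neighborhood $U$ of $\xi$ such that for all vertices $w,w'\in U$, we have $(w,w')_o>r$ and every geodesic from $w$ to $w'$ misses $B(o,r)$.
\item[(b)] Some infinite path from $o$ converges to $\xi$.
\end{itemize}
\end{lem}

\begin{proof}
If $v$ lies on a geodesic from $w$ to $w'$, the triangle inequality gives
\begin{equation}\label{eq:geodesic}
d(o,v)\ge(v,w)_o\ge(w,w')_o.
\end{equation}
Any two sequences of vertices $w_n,w_n'\to\xi$ satisfy $(w_n,w'_n)_o\to\infty$. Together with \eqref{eq:geodesic}, this proves (a). For (b), take vertices $w_n\to\xi$ with $w_1=o$ and join consecutive ones by geodesics. The resulting path converges to $\xi$ by \eqref{eq:geodesic} and \eqref{eq:hyp}.
\end{proof}

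\subsection{Quasi-trees and acylindrically hyperbolic groups}

\begin{defn}\label{def:bottleneck}
A \emph{quasi-tree} is a connected graph quasi-isometric to a tree. A graph has the \emph{bottleneck property} with constant $\delta$ if any two vertices are joined by a path $p$ such that every path with the same endpoints meets $B(z,\delta)$ for every $z\in p$.
\end{defn}

\begin{rem}\label{rem:bottleneck}
A quasi-tree is hyperbolic and has the bottleneck property, with $p$ any geodesic (cf.\ \cite[Theorem 4.6]{Man} and \cite[Section 2.4]{Bal}). Indeed, let $\varphi$ be a quasi-isometry to a tree and let $p$ be a geodesic from $x$ to $y$. By the Morse lemma, each point of $\varphi(p)$ is uniformly close to the segment $[\varphi(x),\varphi(y)]$. Each point of this segment is uniformly close to the image of any path from $x$ to $y$.
\end{rem}

\begin{defn}\label{def:acyl}
An isometric action of a group $G$ on a metric space is \emph{acylindrical} if for every $\e>0$ there are $R,N\in\NN$ such that $d(x,y)\ge R$ implies
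\[
|\{g\in G\mid d(x,gx)\le\e \text{ and } d(y,gy)\le\e\}|\le N.
\]
The group $G$ is \emph{acylindrically hyperbolic} if it acts acylindrically on one of its Cayley graphs that is hyperbolic and has more than two boundary points.
\end{defn}

All actions on graphs are by automorphisms. The following theorem supplies our generating set. It has a second proof in \cite[Section 5]{BBFS}.

\begin{thm}[{\cite[Theorems 1.2 and 3.1]{Bal}}]\label{thm:Bal}
Every acylindrically hyperbolic group $G$ has a generating set $S$ such that $\Gamma(G,S)$ is a quasi-tree, $|\partial\Gamma(G,S)|>2$, and $G$ acts acylindrically on $\Gamma(G,S)$.
\end{thm}

\section{Marker representatives of the Gromov boundary}\label{sec:markers}

In this section, a countable group $G$ acts acylindrically on a hyperbolic graph $\Gamma$ that has the bottleneck property and a countable vertex set $V$. Fix $\delta\in\NN$ large enough for both \eqref{eq:hyp} and Definition \ref{def:bottleneck}, and let $R,N$ be the constants of Definition \ref{def:acyl} for $\e=16\delta$. Number the $G$-orbits in $V\times V$ by distinct natural numbers, and let $c(x,y)$ be the number of the orbit of $(x,y)$. For a Cayley graph, one can take the position of $x^{-1}y$ in an enumeration of $G$.

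We begin by labeling the vertices.

\begin{defn}\label{def:label}
Let $\xi\in\partial\Gamma$. A pair $(x,y)\in V\times V$ \emph{points to} $\xi$ if $d(x,y)=R$ and $(y,w)_x\ge R-\delta$ for all $w$ near $\xi$. The \emph{label} of $x\in V$ is
\[
\ell_\xi(x)=\min\{c(x,y)\mid (x,y)\text{ points to }\xi\}.
\]
\end{defn}

The set on the right is nonempty. Indeed, take $U$ from Lemma \ref{lem:standard} (a) for $o=x$ and $r=R$, choose a vertex $w_0\in U$, and let $y$ be the vertex at distance $R$ from $x$ on a geodesic from $x$ to $w_0$. Then $(y,w_0)_x=R$, so \eqref{eq:hyp} gives $(y,w)_x\ge R-\delta$ for all vertices $w\in U$.

Lemma \ref{lem:finite} is our substitute for local finiteness. It is the only place where acylindricity is used.

\begin{lem}\label{lem:finite}
For any $\xi\in\partial\Gamma$ and $v\in V$, the set
\[
K_\xi(v)=\{x\in B(v,2\delta)\mid \ell_\xi(x)\le\ell_\xi(v)\}
\]
is finite.
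\end{lem}

\begin{proof}
It suffices to show that each label occurs at most $N$ times in $B(v,2\delta)$. Fix $x\in B(v,2\delta)$ and a pair $(x,y)$ pointing to $\xi$ with $c(x,y)=\ell_\xi(x)$. Any vertex of $B(v,2\delta)$ with the same label as $x$ has the form $gx$, where $g\in G$ and $(gx,gy)$ points to $\xi$. We have $d(x,gx)\le4\delta$. Hence, for all $w$ near $\xi$,
\[
(y,w)_x\ge R-\delta \quad\text{and}\quad (gy,w)_x\ge(gy,w)_{gx}-4\delta\ge R-5\delta.
\]
By \eqref{eq:hyp}, we get $(y,gy)_x\ge R-6\delta$, and therefore
\[
d(y,gy)=d(x,y)+d(x,gy)-2(y,gy)_x\le R+(R+4\delta)-2(R-6\delta)=16\delta.
\]
Since $d(x,y)=R$, there are at most $N$ such elements $g$.
\end{proof}

\begin{defn}\label{def:marker}
Let $o\in V$ and $\xi\in\partial\Gamma$. A $\delta$-ball $B$ \emph{separates $o$ from $\xi$} if, for all $w$ near $\xi$, every path from $o$ to $w$ meets $B$. The set of \emph{markers} is
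\[
M(o,\xi)=\bigcup_B\ \{x\in B\mid \ell_\xi(x)=\min\nolimits_B\ell_\xi\},
\]
where $B$ ranges over all $\delta$-balls separating $o$ from $\xi$.
\end{defn}

\begin{rem}\label{rem:Borel}
Since $c$ is $G$-invariant, $M(go,g\xi)=gM(o,\xi)$ for all $g\in G$. The conditions ``$(x,y)$ points to $\xi$'' and ``$B$ separates $o$ from $\xi$'' are open in $\xi$ by the meaning of ``near''. As $V$ is countable, it follows that $\{\xi\in\partial\Gamma\mid x\in M(o,\xi)\}$ is Borel for all $o,x\in V$.
\end{rem}

Proposition \ref{prop:markers} contains all the remaining geometry.

\begin{prop}\label{prop:markers}
For any $o,o',y\in V$ and $\xi\in\partial\Gamma$, the following hold.
\begin{itemize}
\item[(a)] The symmetric difference $M(o,\xi)\triangle M(o',\xi)$ is finite.
\item[(b)] Every neighborhood of $\xi$ contains all but finitely many elements of $M(o,\xi)$.
\item[(c)] The set $M(o,\xi)$ is infinite.
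\item[(d)] For all $x$ near $\xi$, we have $y\notin M(x,\xi)$.
\end{itemize}
\end{prop}

\begin{proof}
Observe that if a $\delta$-ball contains a vertex $v$, then its vertices of least label belong to $K_\xi(v)$.

(a) Let $q$ be a finite path from $o$ to $o'$. A $\delta$-ball that misses $q$ separates $o$ from $\xi$ if and only if it separates $o'$ from $\xi$. By the observation, the symmetric difference lies in $\bigcup_{v\in q}K_\xi(v)$, which is finite by Lemma \ref{lem:finite}.

(b) By Lemma \ref{lem:standard} (b), there is a path $(v_1,v_2,\cdots)$ from $o$ converging to $\xi$. It meets every $\delta$-ball separating $o$ from $\xi$, so $M(o,\xi)\subset\bigcup_nK_\xi(v_n)$. Each $K_\xi(v_n)$ is finite. Since $K_\xi(v_n)\subset B(v_n,2\delta)$, any neighborhood of $\xi$ contains $K_\xi(v_n)$ for all large $n$.

(c) Given $n\in\NN$, take $U$ from Lemma \ref{lem:standard} (a) for $r=n+\delta$ and fix a vertex $w_0\in U$. The path from $o$ to $w_0$ given by the bottleneck property has a vertex $z$ with $d(o,z)=n$. Any path from $o$ to a vertex $w\in U$, followed by a geodesic from $w$ to $w_0$, must meet $B(z,\delta)$. The geodesic misses $B(z,\delta)$, because $B(z,\delta)\subset B(o,n+\delta)$. Thus $B(z,\delta)$ separates $o$ from $\xi$. It provides a marker at distance at least $n-\delta$ from $o$, and $n$ is arbitrary.

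(d) By Lemma \ref{lem:standard} (a), there is a neighborhood $U$ of $\xi$ such that geodesics between vertices of $U$ miss $B(y,2\delta)$. For a vertex $x\in U$, no $\delta$-ball containing $y$ can then separate $x$ from $\xi$.
\end{proof}

We now sort the markers. The height of $x$ will be the number of markers lost when the base point moves to $x$.

\begin{defn}\label{def:height}
For $o\in V$, $\xi\in\partial\Gamma$ and an integer $n\ge0$, define
\[
h_{o,\xi}(x)=|M(o,\xi)\setminus M(x,\xi)| \quad\text{and}\quad L_n(o,\xi)=\{x\in M(o,\xi)\mid h_{o,\xi}(x)=n\}.
\]
\end{defn}

By Proposition \ref{prop:markers} (a), $h_{o,\xi}$ takes finite values, so the sets $L_n(o,\xi)$ partition $M(o,\xi)$.

\begin{lem}\label{lem:levels}
Let $o,o'\in V$ and $\xi\in\partial\Gamma$. Each $L_n(o,\xi)$ is finite, and there is an integer $k$ such that $L_{n+k}(o,\xi)=L_n(o',\xi)$ for all large $n$.
\end{lem}

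\begin{proof}
Put $M=M(o,\xi)$ and $M'=M(o',\xi)$. The letters (a)--(d) refer to Proposition \ref{prop:markers}. Given $n$, choose $n+1$ elements of $M$ by (c). By (d), none of them is in $M(x,\xi)$ for $x$ near $\xi$, so $h_{o,\xi}(x)>n$ for such $x$. Hence $L_n(o,\xi)$ is finite by (b).

By (a) and (d), $M(x,\xi)$ is disjoint from $M\triangle M'$ for all $x$ near $\xi$. For such $x$,
\begin{equation}\label{eq:index}
h_{o,\xi}(x)-h_{o',\xi}(x)=|M\setminus M'|-|M'\setminus M|.
\end{equation}
Let $k$ be the right-hand side. By (a) and (b), all but finitely many $x\in M\cup M'$ lie in $M\cap M'$ and satisfy \eqref{eq:index}. For large $n$, neither $L_{n+k}(o,\xi)$ nor $L_n(o',\xi)$ contains one of the exceptions, so these sets are equal.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

It remains to apply Proposition \ref{prop:DJK}. As in the proof of \cite[Theorem A]{KOSS}, we let the shift act on sequences modulo $G$.

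\begin{lem}\label{lem:tail}
Suppose that a countable group $G$ acts on a countable set $\Omega$ with finite stabilizers, and let it act diagonally on $\Omega^\NN$. Then the equivalence relation
\[
E=\{(s,t)\in\Omega^\NN\times\Omega^\NN\mid gs\text{ is tail equivalent to }t\text{ for some }g\in G\}
\]
is hyperfinite.
\end{lem}

\begin{proof}
Identify $\Omega$ with a subset of $\NN$. For $s\in\Omega^\NN$, only finitely many $g\in G$ minimize the first term of $gs$. Hence the orbit $Gs$ has a lexicographically least element $\nu(s)$. The map $\nu$ is Borel, as it agrees with $g$ on the Borel set $\bigcap_{f\in G}\{s\mid gs\le_{\rm lex}fs\}$. Thus $T=\nu\circ\sigma$ is Borel and countable-to-one. Since $\sigma$ commutes with $G$, we have $T^n=\nu\circ\sigma^n$ for all $n\in\NN$. So $T^ms=T^nt$ if and only if $\sigma^ms$ and $\sigma^nt$ are in the same $G$-orbit, and $E$ is the relation in Proposition \ref{prop:DJK}.
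\end{proof}

\begin{prop}\label{prop:hyperfinite}
Let $\Gamma$ be a hyperbolic graph with the bottleneck property and a countable vertex set $V$. If a countable group $G$ acts acylindrically on $\Gamma$ and freely on $V$, then the action of $G$ on $\partial\Gamma$ is hyperfinite.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of nonempty finite subsets of $V$. Since $G$ acts freely on $V$, it acts on $\Omega$ with finite stabilizers. Let $E$ be as in Lemma \ref{lem:tail}.

Define $\Phi_o(\xi)$ to be the sequence $(L_0(o,\xi),L_1(o,\xi),\cdots)$ with its empty terms deleted. It belongs to $\Omega^\NN$ by Lemma \ref{lem:levels} and Proposition \ref{prop:markers} (c). Fix $o\in V$. The map $\Phi_o\colon\partial\Gamma\to\Omega^\NN$ is Borel by Remark \ref{rem:Borel}, because the statement that the $i$-th term of $\Phi_o(\xi)$ is a given finite set is built from the conditions ``$y\in M(x,\xi)$'' by countable Boolean operations.

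The terms of $\Phi_o(\xi)$ are disjoint nonempty subsets of $M(o,\xi)$, so they converge to $\xi$ by Proposition \ref{prop:markers} (b). Hence $\Phi_o$ is injective, and if $g\Phi_o(\xi)$ is tail equivalent to $\Phi_o(\eta)$, then $g\xi=\eta$. Conversely, $g\Phi_o(\xi)=\Phi_{go}(g\xi)$ is tail equivalent to $\Phi_o(g\xi)$ by Lemma \ref{lem:levels}. The orbit equivalence relation on $\partial\Gamma$ is therefore $(\Phi_o\times\Phi_o)^{-1}(E)$. It is hyperfinite, since $E$ is and finite Borel equivalence relations pull back to finite Borel equivalence relations under a Borel injection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $S$ from Theorem \ref{thm:Bal}. By Remark \ref{rem:bottleneck}, $\Gamma(G,S)$ is hyperbolic and has the bottleneck property. As $G$ acts freely on its vertices, Proposition \ref{prop:hyperfinite} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasi-tree}]
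Let $V$ be the vertex set of $\Gamma$. Define a graph $\Gamma'$ on $G\times V$ by joining distinct vertices $(f,v)$ and $(g,w)$ when $d(v,w)\le1$. The diagonal action of $G$ on $G\times V$ is free. The projection to $V$ is equivariant and surjective, and it changes distances by at most $1$. Hence $\Gamma'$ is a quasi-tree, $G$ acts acylindrically on it, and $\partial\Gamma'$ is equivariantly homeomorphic to $\partial\Gamma$. Apply Remark \ref{rem:bottleneck} and Proposition \ref{prop:hyperfinite} to $\Gamma'$.
\end{proof}

\section{Appendix (Osin's generating set)}\label{sec:appendix}

We show here that the Cayley graph used in \cite{Oya24} has the bottleneck property, so that it can replace the one in Theorem \ref{thm:Bal}. Only finite paths are involved. The argument is modeled on the one for projection complexes in \cite[Section 3]{BBFS}. Replacing and splicing geodesics are standard devices for separating cosets, also used in \cite[Section 3]{Oya24}.

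We first recall the setting of \cite{DGO,HO13,Osin16}. Let $\{H_\lambda\}_{\lambda\in\Lambda}$ be a finite collection of subgroups of a countable group $G$, and let $X\subset G$. Put $\HH=\bigsqcup_\lambda(H_\lambda\setminus\{1\})$ and $\Gamma_X=\Gamma(G,X\sqcup\HH)$, where the unions are disjoint as sets of edge labels. An \emph{edge of the coset} $A=xH_\lambda$ is an edge with both ends in $A$ and label from $H_\lambda$. For $a,b\in A$, let $\hd_\lambda(a,b)\in[0,\infty]$ be the infimum of the lengths of paths in $\Gamma_X$ from $a$ to $b$ that use no edge of $A$. The collection is \emph{hyperbolically embedded} in $(G,X)$ if $\Gamma_X$ is connected and hyperbolic and all balls of finite radius in each $(H_\lambda,\hd_\lambda)$ are finite. We assume this from now on. In this section, ``geodesic'' always means geodesic in $\Gamma_X$.

\begin{defn}[{\cite[Definition 4.3]{Osin16}}]
Let $D>0$. An edge of $xH_\lambda$ with ends $a,b$ is \emph{essential} if $\hd_\lambda(a,b)>D$. For $f,g\in G$, let $S(f,g;D)$ be the set of cosets $A$ such that some geodesic from $f$ to $g$ contains an essential edge of $A$.
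\end{defn}

Put $Y=\{y\in G\mid S(1,y;D)=\emptyset\}$ and $\Gamma_Y=\Gamma(G,Y\sqcup\HH)$.

\begin{thm}[{\cite[Lemma 4.5, Theorem 5.4, Lemma 5.12]{Osin16}}]\label{thm:Osin}
There is $C>0$, namely the constant of \cite[Lemma 2.4]{HO13}, such that the following hold for every $D\ge3C$.
\begin{itemize}
\item[(a)] If $A\in S(f,g;D)$, then every path from $f$ to $g$ made of at most two geodesics contains an edge of $A$.
\item[(b)] We have $X\subset Y$, the graph $\Gamma_Y$ is hyperbolic, and $G$ acts acylindrically on it.
\item[(c)] If the collection consists of one proper infinite subgroup, then $|\partial\Gamma_Y|>2$.
\end{itemize}
\end{thm}

Fix $D\ge3C$, write $S(f,g)=S(f,g;D)$, and let $d$ be the metric of $\Gamma_Y$. Cosets have diameter at most $1$ in both graphs, and $S(f,g)=\emptyset$ implies $d(f,g)\le1$. We need three observations.
\begin{itemize}
\item[(i)] If $v$ lies on a geodesic from $f$ to $g$, then $S(f,v)\cup S(v,g)\subset S(f,g)$. This holds because a subpath of a geodesic can be replaced by any geodesic with the same ends.
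\item[(ii)] If $d(f,g)\le1$, then $d(v,g)\le1$ for every vertex $v$ of a geodesic from $f$ to $g$. Indeed, either the geodesic has at most one edge, or $S(f,g)=\emptyset$ and (i) applies.
\item[(iii)] If $S(f,g)\ne\emptyset$, then $d(f,A)\le1$ for some $A\in S(f,g)$. Indeed, among all essential edges on geodesics from $f$ to $g$, choose one whose initial vertex $a$ is closest to $f$ in $\Gamma_X$. Then $S(f,a)=\emptyset$, since otherwise replacing the subpath from $f$ to $a$ would give a closer one.
\end{itemize}

\begin{lem}\label{lem:step}
If $A\in S(f,g)$, $d(g,A)>3$ and $d(g,g')\le1$, then $A\in S(f,g')$.
\end{lem}

\begin{proof}
Take a geodesic $p$ from $f$ to $g$ containing an essential edge of $A$, and let $u$ be the terminal vertex of that edge. Since $d(u,g)>3$, (iii) gives $A'\in S(u,g)$ with $d(u,A')\le1$. Then $d(g,A')>1$, so a geodesic from $g'$ to $g$ misses $A'$ by (ii). We have $A'\in S(f,g)$ by (i). By Theorem \ref{thm:Osin} (a), a geodesic $q$ from $f$ to $g'$ therefore contains an edge of $A'$, and so does the subpath of $p$ from $u$ to $g$.

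As $A'$ has diameter at most $1$ in $\Gamma_X$, these two edges start at the same $\Gamma_X$-distance from $f$. Follow $p$ to the initial vertex of its edge of $A'$, move by one edge to the terminal vertex of the edge of $A'$ on $q$, and continue along $q$. This path from $f$ to $g'$ has the same length as $q$, so it is a geodesic. It contains the essential edge of $A$.
\end{proof}

\begin{prop}\label{prop:Osin}
The graph $\Gamma_Y$ has the bottleneck property with constant $5$, and the action of $G$ on $\partial\Gamma_Y$ is hyperfinite.
\end{prop}

\begin{proof}
Let $p$ be a geodesic from $f$ to $g$. It is a path in $\Gamma_Y$ because $X\subset Y$. Let $z\in p$, and let $q$ be any path in $\Gamma_Y$ from $f$ to $g$. If $S(z,g)=\emptyset$, then $d(z,q)\le d(z,g)\le1$. Otherwise, (iii) and (i) give $A\in S(f,g)$ with $d(z,A)\le1$. If $d(q,A)>3$, then applying Lemma \ref{lem:step} along $q$ from $g$ back to $f$ gives $A\in S(f,f)=\emptyset$, which is absurd. Hence $d(z,q)\le1+1+3=5$. Hyperfiniteness now follows from Theorem \ref{thm:Osin} (b) and Proposition \ref{prop:hyperfinite}.
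\end{proof}

Every acylindrically hyperbolic group has a proper infinite hyperbolically embedded subgroup $H$ by \cite[Theorem 1.2]{Osin16}. Thus Theorem \ref{thm:Osin} and Proposition \ref{prop:Osin} prove Theorem \ref{thm:main} with $S=Y\cup H$, without using Theorem \ref{thm:Bal}.

\end{document}
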